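\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Provably accurate neural-network quantum states for Bose-Hubbard Mott insulators under magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A synthetic magnetic field gives lattice bosons a complex wave function, which is a demanding target for variational methods. Simulations of short two-leg ladders indicate that neural networks with one hidden layer can describe the Mott insulator in such a field, but they leave open how the cost grows with size and accuracy. Here we bound this cost at strong coupling for the restricted Boltzmann machine and the feedforward network. For a ladder of $N_\mathrm{s}$ sites at unit filling, with arbitrary flux and hopping amplitudes at most $t\le U/360$, we prove that $N_\mathrm{s}(N_\mathrm{s}/\varepsilon)^{O(1/\ln(U/t))}$ hidden neurons, up to a constant factor, give infidelity $\varepsilon$ and total energy error $\varepsilon U$. The same holds with one added particle or hole, so both Mott boundaries are obtained to any prescribed accuracy. At commensurate filling the parameters can be computed in polynomial time without sampling. In two and more dimensions, at sufficiently small hopping, quasipolynomially many neurons suffice. The results include the phase of the wave function and assume neither an occupation cutoff nor any decay of correlations.
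\end{abstract}

\maketitle

\section{Introduction}

Optical lattices with synthetic gauge fields combine strong interactions with a large magnetic flux per plaquette. The two-leg ladder is the simplest geometry in which both matter. It has been realized with cold atoms \cite{Atala}, and it supports Meissner, vortex, and biased-ladder superfluids \cite{Orignac,Wei} as well as Mott insulators \cite{Keles}. The flux also removes the positivity of the bosonic ground state, on which many numerical and rigorous methods depend.

Neural-network quantum states \cite{Carleo} do not require positivity. The restricted Boltzmann machine (RBM) and the feedforward neural network (FNN) were first applied to the Bose-Hubbard model without flux \cite{Saito,McBrian}. \c{C}even, Oktel, and Kele\c{s} \cite{Ceven} brought both to the flux ladder. For 12 rungs and one value of the flux, they found Mott boundaries close to those of the density-matrix renormalization group, and at weak coupling they identified the three superfluids. Later numerical work improved the architectures and the optimization \cite{Denis,Pei,Doschl,Xue}. It also found that, for dilute hard-core bosons in two dimensions, a flux can raise the error by orders of magnitude \cite{Ledinauskas}. Success on a small ladder therefore does not show that the method scales.

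To our knowledge, the existing representation theorems do not settle this question. Conversions of tensor networks use deep networks or Boltzmann machines with coupled hidden units \cite{Sharir,Huang}, and under a standard complexity assumption some ground states have no efficient RBM \cite{Gao}. Borin and Abanin related RBMs to perturbation theory \cite{Borin}. Paul \emph{et al.} gave an RBM criterion in terms of $\ln\psi$ for wave functions without zeros \cite{Paul}. The closest result is that of Yang, Soleimanifar, Bergamaschi, and Preskill \cite{Yang}. They assume that the conditional mutual information of $|\psi|^2$ decays exponentially. For $n$ qubits in $d$ dimensions they then approximate $|\psi|^2$, but not the phase, by a network of depth $O(\log\log n)$ and width $n^{O(\log^{d-1}n)}$. Such decay is known for certain nonnegative one-dimensional states \cite{Hastings}, generic matrix product states \cite{Aragones}, and random shallow one-dimensional circuits \cite{Yang}.

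In this paper we prove that the two one-hidden-layer networks used in Ref.~\cite{Ceven} reach any prescribed accuracy at strong coupling, for every flux and every ladder length. The number of neurons is polynomial in the length, with an exponent that tends to one as the interaction grows. We also obtain a quasipolynomial bound in higher dimensions. The main difficulty is that interference can make amplitudes arbitrarily small, so that $\ln\psi$ cannot simply be expanded. We avoid dividing by amplitudes by comparing copies of the state, in a way that leaves only Born probabilities in the error terms. The proofs cover a small part of the Mott lobe and do not address the superfluid phases.

Section~\ref{sec:NN} defines the networks and shows that they reproduce products of local factors. Section~\ref{sec:ladder} introduces the ladder and proves the main result. Section~\ref{sec:higher} treats higher dimensions, and Sec.~\ref{sec:end} summarizes the results and their limits.

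\section{\label{sec:NN}Neural-network quantum states}

We consider $N$ bosons on $N_\mathrm{s}$ sites, with occupation numbers $n=(n_x)$. The RBM uses one-hot inputs: $\sigma_{x,m}=1$ if $n_x=m$ and $\sigma_{x,m}=0$ otherwise, for $0\le m\le n_\mathrm{max}$. With $j=(x,m)$ and complex parameters, its amplitude is
\begin{equation}
\Psi(n)=e^{\sum_jb_j\sigma_j}\prod_{i=1}^{N_\mathrm{h}}2\cosh\Big(a_i+\sum_jW_{ij}\sigma_j\Big),
\end{equation}
and it vanishes if some $n_x>n_\mathrm{max}$. This cutoff belongs to the ansatz and is never imposed on the Hamiltonian. The FNN reads the occupations directly,
\begin{equation}
\ln\Psi(n)=a+\sum_{i=1}^{N_\mathrm{h}}c_i\tanh\Big(b_i+\sum_xW_{ix}n_x\Big).
\end{equation}
Here $b_i$ and $W_{ix}$ are real, and the real and imaginary parts of $a$ and $c_i$ are the parameters of two output neurons. Both states are restricted to the $N$-boson sector.

Our first step implements lookup tables with these networks. Assigning one hidden unit to each table entry is a familiar idea from universality proofs \cite{LeRoux}. We need a version that controls the norm of the error and the size of the parameters.

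\begin{lemma}\label{lem:net}
Let $\Phi=g_1\cdots g_m$ with $m\le N_\mathrm{s}$ and $|g_j|\le1$. Suppose that each $g_j$ depends on a window of at most $v$ sites, and that the windows cover the lattice. Suppose also that $g_j$ vanishes outside a list of at most $D$ window configurations, each with at most $k$ bosons. For $0<\delta<1$ there are an RBM and an FNN with $N_\mathrm{h}\le m(2D+1)$ that, up to a constant factor, are within $\delta$ of $\Phi$ in norm on the $N$-boson sector. Their parameters have moduli at most $m\,e^{O(v+k)}[N+N_\mathrm{s}+\ln(1/\delta)]$.
\end{lemma}

\begin{proof}
A window has at most $2^{v+k}$ configurations with at most $k$ bosons, so we may assume $D\le2^{v+k}$. The sector has at most $2^{N+N_\mathrm{s}}$ configurations. Let $\Gamma$ be a large constant multiple of $N+N_\mathrm{s}+v+k+\ln(1/\delta)$. Joining hidden layers multiplies network states, so it is enough to reproduce each factor $g$, with window $X$, to uniform error $O(De^{-\Gamma})$. We first delete the list entries with $|g|<e^{-\Gamma}$.

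For the RBM take any $n_\mathrm{max}\ge k$. For a list entry $b$, the number of mismatches $h_b=\sum_{x\in X}(1-\sigma_{x,b_x})$ is affine in the inputs. With $2\theta_b=\ln g(b)+\Gamma-2\Gamma h_b$,
\begin{align}
e^{-\Gamma}\prod_b2e^{\theta_b}\cosh\theta_b
&=e^{-\Gamma}\prod_b\big[1+g(b)e^{\Gamma-2\Gamma h_b}\big]\nonumber\\
&=g(n)+O(De^{-\Gamma}).
\end{align}
The factors $e^{\theta_b}$ are absorbed into the visible biases.

For the FNN choose positive integers $f_x\le4^{v+k}$ such that $y=\sum_{x\in X}f_xn_x$ is injective on window configurations with at most $k$ bosons. This can be done site by site, since each pair of configurations excludes at most one value, at the last site where they differ. Let $y_b$ be the value of $y$ at $b$, and put $\Theta(y)=[1+\tanh(2\Gamma y)]/2$. We add to $\ln\Psi$ the terms
\begin{align}
&\sum_b[\Gamma+\ln g(b)]\big[\Theta(y-y_b+\tfrac12)-\Theta(y-y_b-\tfrac12)\big]\nonumber\\
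&\quad-\Gamma-\Gamma\,\Theta\Big(\sum_{x\in X}n_x-k-\tfrac12\Big).
\end{align}
If $\Theta$ were a sharp step, the exponential of this expression would equal $g$ on the list and have modulus at most $e^{-\Gamma}$ elsewhere. All arguments are half-integers, so the smooth step changes the expression by only $O(D\Gamma e^{-2\Gamma})$. The parameter bounds can be read off from both formulas.
\end{proof}

\section{\label{sec:ladder}Bose-Hubbard ladder under magnetic flux}

The Hamiltonian is
\begin{equation}\label{eq:H}
\mathcal H=-\sum_{\langle xy\rangle}\big(t_{xy}a_x^\dagger a_y+\mathrm{h.c.}\big)+\frac U2\sum_xn_x(n_x-1).
\end{equation}
On the ladder of Ref.~\cite{Ceven}, $t_{xy}=Je^{\pm i\phi/2}$ along the two legs and $t_{xy}=K$ on the rungs. We take a ring of $L\ge3$ rungs, so that $N_\mathrm{s}=2L$ and the coordination number is $z=3$. We use only a bound $|t_{xy}|\le t$ with $t>0$, which allows open boundaries and nonuniform fields as well.

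Fix an integer filling $\rho\ge1$ and let $E(N)$ be the ground-state energy of $N$ bosons. The boundaries of the Mott plateau are
\begin{equation}\label{eq:mu}
\mu_\pm=\pm\big[E(\rho N_\mathrm{s}\pm1)-E(\rho N_\mathrm{s})\big].
\end{equation}
For an accuracy $0<\varepsilon<1$ we define
\begin{equation}\label{eq:R}
R=\frac{U}{20z(2\rho+1)t},\qquad \kappa=1+\frac{\ln(N_\mathrm{s}/\varepsilon)}{\ln R}.
\end{equation}
Throughout, $C$ denotes constants that depend only on $\rho$ and the type of lattice.

\begin{theorem}\label{thm:ladder}
Let $R\ge2$ and $\nu\in\{0,\pm1\}$, and let $\psi_\nu$ be any normalized ground state of the ladder with $N=\rho N_\mathrm{s}+\nu$ bosons. There are an RBM and an FNN with
\begin{equation}\label{eq:size}
N_\mathrm{h}\le CN_\mathrm{s}\,(N_\mathrm{s}/\varepsilon)^{C/\ln R}
\end{equation}
whose normalized states satisfy
\begin{equation}\label{eq:acc}
1-|\langle\Psi|\psi_\nu\rangle|^2\le\varepsilon,\quad
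0\le\langle\mathcal H\rangle_\Psi-E(N)\le\varepsilon U.
\end{equation}
The moduli of the parameters are bounded by a polynomial in $N_\mathrm{s}/\varepsilon$ and $\ln R$. For $\nu=0$ the parameters can be computed deterministically in time polynomial in the same quantities.
\end{theorem}

At unit filling the hypothesis is met whenever $J,K\le U/360$. Inserting the three variational energies into Eq.~\eqref{eq:mu} gives both boundaries to within $\varepsilon U$. No gap above $\psi_{\pm1}$ is needed, and these states may be degenerate.

We prepare the proof with three lemmas. They hold on any connected vertex-transitive graph of degree $z$, and we assume $R\ge2$ from now on.

Label Fock states by \emph{patterns} $q=(q_x)$, where $q_x=n_x-\rho$, and write $|q|=\sum_x|q_x|$ and $Q(q)=\sum_xq_x^2$. Let $\ell(q)$ be the larger of $\lceil|q|/2\rceil$ and the least number of bonds in a connected subgraph containing the support of $q$. We define the product of two patterns to be the pattern $q+q'$ if their supports are disjoint, and the zero vector otherwise. Finite combinations $T=\sum_qT(q)\,q$ then form a commutative algebra, whose unit $\mathbf1$ is the pattern $q=0$. Each element is both a state and a multiplication operator. A pattern acts as $\bigotimes_{x:q_x\ne0}|q_x\rangle\langle0|$, so
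\begin{equation}\label{eq:mult}
\|TS\|\le\|S\|\sum_q|T(q)|.
\end{equation}
We call $T$ \emph{short ranged} if $T(0)=0$ and
\begin{equation}\label{eq:short}
\max_x\sum_{q:\,q_x\ne0}|T(q)|R^{\ell(q)}\le\frac1{10}.
\end{equation}

The first lemma adapts the Kirkwood-Thomas method \cite{Kirkwood}, as developed for ground states and quasiparticles in Refs.~\cite{Datta,Yarotsky,Bravyi}, to unbounded hopping. It also puts all three target states into the same exponential form.

\begin{lemma}\label{lem:exp}
The ground state with $\nu=0$ is unique. For each $\psi_\nu$ there is a short-ranged $T_\nu$ such that $\psi=e^{T_\nu}/\|e^{T_\nu}\|$ obeys
\begin{equation}\label{eq:proj}
\Pi_N\psi\propto\psi_\nu,\qquad\|\Pi_N\psi\|\ge(10^3RN_\mathrm{s})^{-1},
\end{equation}
where $\Pi_N$ projects onto $N$ bosons.
\end{lemma}

\begin{proof}
At fixed $N$ we have $\mathcal H=\mathrm{const}+\frac U2(Q+V)$, where $Q$ multiplies $q$ by $Q(q)$ and $V=\sum V_{xy}$ is the rescaled hopping. Put $\tilde V_{xy}=e^{-T}V_{xy}e^T$. Since $Q$ is a derivation of the algebra, $e^T$ is an eigenvector if
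\begin{equation}\label{eq:KT}
T=F(T):=-Q^{-1}\Big[\sum_{\langle xy\rangle}\tilde V_{xy}\mathbf1\Big]_{q\ne0}.
\end{equation}
We look for $T$ among combinations of nonzero patterns with $\sum_xq_x=0$.

Write $|S|_R=\sum_q|S(q)|R^{\ell(q)}$, and suppose that $\sum_qq_x^2|T(q)|R^{\ell(q)}\le s$ for every $x$. Let $T^x$ be the part of $T$ touching $x$, and $T^{xy}$ the part touching $x$ or $y$. Only $T^{xy}$ contributes to $\tilde V_{xy}$, and
\begin{equation}
e^{\pm T^{xy}}=\mathbf1\pm T^{xy}+T^xT^y.
\end{equation}
If each factor $T(q)$ is counted with weight $R^{\ell(q)}$, these terms have total weight at most $(1+s)^2$. With an additional factor $|q_x|+|q_y|$ for the resulting pattern, the total is at most $2s(1+s)$. The absolute column sums of $V_{xy}$ are at most $(2t/U)(n_x+n_y+1)$. Finally, multiplying patterns that touch the bond and making one hop gives a pattern whose $\ell$ is at most one plus the sum of the $\ell$'s of the factors. Hence, if $q=0$ or $q$ touches the bond,
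\begin{equation}\label{eq:bond}
|\tilde V_{xy}q|_R\le\frac{2tR}U(1+s)^5\big(2\rho+1+|q_x|+|q_y|\big)R^{\ell(q)}.
\end{equation}
This estimate holds order by order in $s$.

Let $\bar T(q)$ be the maximum of $|T|$ over the images of $q$ under graph automorphisms, and define
\begin{equation}
\|T\|_*=\frac1{N_\mathrm{s}}\sum_qQ(q)\bar T(q)R^{\ell(q)}=\sum_qq_x^2\,\bar T(q)R^{\ell(q)}.
\end{equation}
The last equality holds for every $x$ by transitivity. If we replace $T$ by $\bar T$, every $t_{xy}$ by $t$, and every sign by $+$, we obtain an invariant majorant of $F(T)$. Summing Eq.~\eqref{eq:bond} over the $zN_\mathrm{s}/2$ bonds shows that $\|F(T)\|_*\le(1+s)^5/20$ on the ball $\|T\|_*\le s$. The same bounds on the multilinear terms of $F$ give the Lipschitz constant $(1+s)^4/4$. For $s=3/40$ these two numbers are below $s$ and $1/2$, respectively. Thus Eq.~\eqref{eq:KT} has a solution $T$ in the ball.

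Let $E_0$ be the corresponding eigenvalue of $Q+V$. Then
\begin{gather}
e^{-T}(Q+V-E_0)e^T=Q+G,\nonumber\\
Gq=\sum_{\langle xy\rangle}\big[\tilde V_{xy}q-q\,(\tilde V_{xy}\mathbf1)\big].
\end{gather}
Only the at most $z|q|$ bonds touching $q$ contribute. Estimating both terms as in Eq.~\eqref{eq:bond}, and using $2\rho+1\ge3$ and $|q|\le Q(q)$, we get
\begin{equation}\label{eq:G}
\frac{|Gq|_R}{R^{\ell(q)}}\le\frac{(1+s)^5}{10}\Big(2+\frac13\Big)|q|\le0.35\,Q(q).
\end{equation}
We apply Gershgorin's theorem to the columns of $Q+G$ in the basis $R^{-\ell(q)}q$. The eigenvalues in each sector lie in the discs $|\omega-Q(q)|\le0.35\,Q(q)$, and an isolated group of discs contains as many eigenvalues as discs. For $\nu=0$ one disc is $\{0\}$ and the others have $Q\ge2$. Therefore $e^T$ is the unique ground state, and we take $T_0=T$.

For $\nu=\pm1$ the single-site patterns have $Q=1$, and all others have $Q\ge3$ and $\ell\ge2$. The two groups of discs are disjoint, so the lowest eigenvalue satisfies $\omega\le1.35$. Write $\psi_\nu\propto e^TS$, so that $(Q-\omega)S=-GS$. Split $S=S_1+S_2$ into single-site patterns and the rest, and put $A=\sum_q|S_1(q)|$. On $S_2$ we have $Q-\omega\ge0.55\,Q$, and Eq.~\eqref{eq:G} gives
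\begin{equation}
0.55\,|QS_2|_R\le0.35\,\big(RA+|QS_2|_R\big).
\end{equation}
It follows that $|QS_2|_R\le\frac74RA$ and $|S|_R\le2RA$. We normalize $A=1/(80R)$. Then $T_\nu=T+S$ is short ranged. Because $T$ is neutral and $S$ has charge $\nu$, we have $\Pi_Ne^{T+S}=e^TS$.

It remains to bound this vector from below. The operator
\begin{equation}
O_x=e^T|0\rangle\langle\nu|_xe^{-T}=(1+T^x)|0\rangle\langle\nu|_x(1-T^x)
\end{equation}
has norm at most $(1+s)^2$. It maps $e^TS$ to the product of $e^T$ with $|0\rangle\langle\nu|_xS$. The constant term of the latter is the coefficient of $S_1$ at $x$. Its other terms come from the patterns of $S_2$ with $q_x=\nu$. By Eq.~\eqref{eq:mult},
\begin{equation}
\sum_x\frac{\|O_xe^TS\|}{\|e^T\|}\ge A-R^{-2}|QS_2|_R\ge\frac A8.
\end{equation}
Thus $\|e^TS\|\ge A\|e^T\|/(10N_\mathrm{s})$. Together with $\|e^{T+S}\|\le e^{1/40}\|e^T\|$, this proves Eq.~\eqref{eq:proj}.
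\end{proof}

The central step shows that measuring the occupations in a buffer region almost disentangles its two sides. In other words, the measurement-induced entanglement \cite{Lin} is short ranged. We use a switching argument of the kind known for monomer-dimer systems \cite{Heilmann} and Markov fields \cite{Berg}. The useful feature here is that its remainder is quadratic in the wave function and can be summed by the Born rule. For an integer $r\ge1$ put
\begin{equation}
\eta=N_\mathrm{s}R^{-r/4}.
\end{equation}

\begin{lemma}\label{lem:screen}
Let $\psi=e^T/\|e^T\|$ with $T$ short ranged. Partition the lattice into $\mathcal A,\mathcal B,\mathcal C$, with $\mathcal A$ and $\mathcal C$ at distance at least $r$. There are unit vectors $\varphi_b$ on $\mathcal A$, indexed by the patterns $b$ on $\mathcal B$, such that
\begin{equation}\label{eq:P}
\|\psi-P\psi\|^2\le\eta,\qquad P=\sum_b|\varphi_b\rangle\langle\varphi_b|\otimes|b\rangle\langle b|.
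\end{equation}
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. A \emph{tiling} of $q$ is a set of nonzero patterns, called tiles, that have disjoint supports and sum to $q$. The amplitude of $e^T$ at $q$ is the sum over tilings of the weights $\prod_\gamma T(\gamma)$. Regard $M_b(a,c)=\psi(a,b,c)$ as a matrix, and consider its minors
\begin{equation}\label{eq:minor}
\Delta_b=M_b(a,c)M_b(a',c')-M_b(a',c)M_b(a,c').
\end{equation}
The first product is a sum over a red tiling of $q=(a,b,c)$ and a blue tiling of $q'=(a',b,c')$. Group the tiles into \emph{clusters}, the connected components under overlap of supports. Call a cluster \emph{crossing} if it meets both $\mathcal A$ and $\mathcal C$.

If no cluster is crossing, exchange the colors in all clusters that meet $\mathcal A$. This exchanges $a$ and $a'$, leaves $b$, $c$, and $c'$ unchanged, and preserves the weight. It is an involution, so all such terms cancel in Eq.~\eqref{eq:minor}.

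For the remaining terms, we write the indicator that some cluster is crossing as $\sum_{\mathcal K}(-1)^{|\mathcal K|+1}$. Here $\mathcal K$ runs over the nonempty families of crossing clusters that are present. Now fix a family $\mathcal K$ of disjoint crossing clusters, with weight $w(\mathcal K)$ and support $\Lambda_{\mathcal K}$. The other tiles form arbitrary, independent tilings of $q$ and $q'$ outside $\Lambda_{\mathcal K}$. What is left of the first product is therefore
\begin{equation}\label{eq:resum}
\sum_{\mathcal K}(-1)^{|\mathcal K|+1}w(\mathcal K)\,\psi_{\mathcal K}(q)\,\psi'_{\mathcal K}(q').
\end{equation}
Here $\psi_{\mathcal K}(q)$ vanishes unless $q$ agrees on $\Lambda_{\mathcal K}$ with the sum of the red tiles of $\mathcal K$. In that case it is the value of $\psi$ at the pattern obtained by setting $q$ to zero on $\Lambda_{\mathcal K}$. The function $\psi'_{\mathcal K}$ is defined in the same way with the blue tiles. Both have norm at most one.

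The second product in Eq.~\eqref{eq:minor} is the first with $a$ and $a'$ exchanged. Taking the Euclidean norm in $(a,c,a',c')$ and applying the Cauchy-Schwarz inequality to the sum over $b$, we find
\begin{equation}\label{eq:sumDelta}
\sum_b\|\Delta_b\|\le2\sum_{\mathcal K}|w(\mathcal K)|.
\end{equation}

We estimate the right side with a standard tree bound \cite{Kotecky}. Suppose that nonnegative weights on colored tiles satisfy, for every $x$,
\begin{equation}\label{eq:tree}
\sum_{\gamma:\,\gamma_x\ne0}u_\gamma\,e^{|\operatorname{supp}\gamma|/5}\le\frac15.
\end{equation}
Let $y_k$ be the total weight of the trees of overlapping tiles with at most $k$ generations and a root containing $x$, maximized over $x$. Then $y_0=0$ and $y_{k+1}\le\max_x\sum_{\gamma:\gamma_x\ne0}u_\gamma e^{y_k|\operatorname{supp}\gamma|}$, so $y_k\le1/5$ for all $k$. Every cluster has a spanning tree. Hence the clusters containing $x$ have total weight at most $1/5$.

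Take $u_\gamma=|T(\gamma)|R^{\ell(\gamma)/4}$, with two colors. Equation~\eqref{eq:tree} follows from Eq.~\eqref{eq:short}, because $|\operatorname{supp}\gamma|\le2\ell(\gamma)$ and $e^{2/5}\le R^{3/4}$. A crossing cluster has $\sum_\gamma\ell(\gamma)\ge r$. The crossing clusters therefore have total $|w|$ at most $\eta/5$, and
\begin{equation}\label{eq:families}
\sum_{\mathcal K}|w(\mathcal K)|\le e^{\eta/5}-1\le\eta/4.
\end{equation}

Finally, let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $M_bM_b^\dagger$, and let $\varphi_b$ be a leading eigenvector. Then
\begin{equation}
\|\Delta_b\|^2=2\Big(\sum_i\lambda_i\Big)^2-2\sum_i\lambda_i^2\ge\Big(\sum_{i\ge2}\lambda_i\Big)^2.
\end{equation}
Summing $\sum_{i\ge2}\lambda_i$ over $b$ gives $\|\psi-P\psi\|^2$. Equations~\eqref{eq:sumDelta} and \eqref{eq:families} complete the proof.
\end{proof}

The third lemma limits the number of table entries, even though the occupations are unbounded.

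\begin{lemma}\label{lem:list}
Let $\psi$ be as in Lemma~\ref{lem:screen}, and let $X$ be a window of $v$ sites. There is a list of patterns on $X$, each with $|q|\le r+v$, whose complement has Born probability at most $\eta$ and whose length is
\begin{equation}\label{eq:list}
D\le\min\big\{2^r6^v,\ R^{r/4}e^{3v/\sqrt R}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $|q|_X=\sum_{x\in X}|q_x|$. The diagonal operator $\mathcal D=R^{|q|_X/4}$ is an automorphism of the algebra, so $\mathcal De^T=e^{\mathcal DT-T}e^T$. For $q\ne0$ we have $R^{|q|/4}\le R^{\ell(q)-1/2}$. The coefficients of $\mathcal DT-T$ therefore have absolute sum at most $v/(10\sqrt R)$, and Eq.~\eqref{eq:mult} gives
\begin{equation}\label{eq:moment}
\big\langle R^{|q|_X/2}\big\rangle_\psi\le e^{v/(5\sqrt R)}.
\end{equation}
We list the patterns with $R^{|q|_X/2}\le R^{r/4}e^{v/(5\sqrt R)}$. They obey $|q|_X\le r+v$, and Markov's inequality bounds the probability of the others. For $0<y<1$, the sum of $y^{|q|}$ over patterns on $X$ is at most $[(1+y)/(1-y)]^v$. The choices $y=1/2$ and $y=R^{-1/2}$ give the two bounds in Eq.~\eqref{eq:list}.
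\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Take $\psi$ from Lemma~\ref{lem:exp}. Fold the ring by placing rungs $i$ and $L-i$ in the same layer, and group the layers into consecutive blocks $1,\dots,m$. Each block has $r$ layers, except possibly the last, and hence at most $4r$ sites.

For $j<m$, let $P_j$ be the projector of Lemma~\ref{lem:screen} when $\mathcal A$ consists of the first $j$ blocks and $\mathcal B$ is block $j+1$. Denote its vectors by $\varphi_{j,b}$, and set $\varphi_{0,b}=1$. Applying the projectors one at a time shows that $\Phi=P_1\cdots P_{m-1}\psi$ has amplitudes
\begin{equation}\label{eq:chain}
\Phi(b_1,\dots,b_m)=g_m(b_m)\prod_{j<m}g_j(b_j,b_{j+1}),
\end{equation}
where
\begin{align}
g_j&=\langle\varphi_{j-1,b_j}\otimes b_j|\varphi_{j,b_{j+1}}\rangle\quad(j<m),\nonumber\\
g_m&=\langle\varphi_{m-1,b_m}\otimes b_m|\psi\rangle.
\end{align}
All factors have modulus at most one. We set each factor to zero outside the list that Lemma~\ref{lem:list} provides for its window, which applies $m$ further projectors to $\Phi$. Each of the projectors moves $\psi$ by at most $\sqrt\eta$, so the resulting product obeys
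\begin{equation}\label{eq:err}
\|\Phi-\psi\|\le\delta:=2N_\mathrm{s}\sqrt\eta.
\end{equation}

Lemma~\ref{lem:net} now applies with $v=8r$, $k=(\rho+1)v+r$, and $D\le e^{Cr}$. It gives unnormalized network states within $2\delta$ of $\Pi_N\psi$. By Eq.~\eqref{eq:proj}, their infidelity with $\psi_\nu$ is at most $(2\cdot10^3RN_\mathrm{s}\delta)^2$. Because $\psi_\nu$ is a ground state, the energy error is at most the infidelity times the spectral width of the sector, which is at most $CUN_\mathrm{s}^2$. Since $R^\kappa=RN_\mathrm{s}/\varepsilon$, the choice $r=\lceil C\kappa\rceil$ with a large constant ensures Eq.~\eqref{eq:acc}. The number of neurons is at most $N_\mathrm{s}e^{C\kappa}$, which is Eq.~\eqref{eq:size}. The bound on the parameters also follows from Lemma~\ref{lem:net}.

It remains to compute the parameters for $\nu=0$. At most $e^{Cr}$ patterns with $\ell\le r$ touch a given site. Indeed, the support of such a pattern lies on a walk of $2r$ steps from that site, and its values obey $|q|\le2r$. We iterate Eq.~\eqref{eq:KT} $r$ times from $T=0$, discarding patterns with $\ell>r$ after each step. This takes $N_\mathrm{s}e^{Cr}$ arithmetic operations, and the iterates stay in the ball $\|T\|_*\le s$.

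With the weight $R^\ell$ omitted from the norm, the estimates of Lemma~\ref{lem:exp} give $F$ a Lipschitz constant below $1/(2R)$. In that norm, the discarded part of the exact solution is at most $sR^{-r}$. The last iterate $T'$ therefore satisfies $\sum_q|T'(q)-T(q)|\le N_\mathrm{s}R^{-r}$.

Restrict every block of $e^{T'}$ to its list and normalize. By Eq.~\eqref{eq:mult} and Lemma~\ref{lem:list}, the resulting state $\psi'$ is within $CN_\mathrm{s}\sqrt\eta$ of $\psi$. Each tile of $T'$ lies within two adjacent blocks, so $\psi'$ is an explicit matrix product state of bond dimension $e^{Cr}$. Its bond index records the pattern on block $j+1$ and the sites of that block covered by tiles shared with block $j$.

The vectors $\varphi_{j,b}$ and overlaps $g_j$ for $\psi'$ follow from its canonical form by linear algebra in dimension $e^{Cr}$. Leading eigenvectors minimize the error in Eq.~\eqref{eq:P}, so the new projectors move $\psi'$ by at most $\sqrt\eta+\|\psi'-\psi\|$. Approximate minimizers suffice, so near-degeneracies cause no difficulty. Equation~\eqref{eq:err} now holds with $\delta=CN_\mathrm{s}^2\sqrt\eta$, and the extra factor is absorbed by enlarging the constant in $r$.
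\end{proof}

The same proof covers any fixed number of legs, after the ladder is embedded in a torus with $z=4$ by adding bonds of zero amplitude. If only the energy per site is of interest, the number of neurons per site need not grow with the length.

\begin{corollary}
For $R\ge2$, $N=\rho N_\mathrm{s}$, and every $L$, both networks reach the ground-state energy per site to within $\varepsilon U$ with $N_\mathrm{h}/N_\mathrm{s}\le C\varepsilon^{-C/\ln R}$.
\end{corollary}

\begin{proof}
Let $L_0=\lceil3/\varepsilon\rceil$. If $L<2L_0$, apply Theorem~\ref{thm:ladder} directly. Otherwise cut the ring into segments of $L_0$ to $2L_0$ rungs. By Lemma~\ref{lem:exp}, the ground state of the cut system stays unique as the hopping is scaled to zero. By continuity, every segment has exactly $\rho$ bosons per site, and the energy is the sum of the segment energies. Using $\psi_0$ as a trial state, with $\langle n_x\rangle\le C$ from Eq.~\eqref{eq:moment}, bounds this sum by $E(N)+CtN_\mathrm{s}/L_0$.

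Now multiply the networks of Theorem~\ref{thm:ladder} for the segments, with a common $n_\mathrm{max}$, and project each segment onto its boson number. In the FNN, two neurons per segment implement this projection to arbitrary accuracy. In the RBM, we use $\prod_{i=1}^I\cos(\pi h/2^i)$, where $h$ is the excess number in the segment. This vanishes for $0<|h|<2^I$, so $I=O(\ln L_0)$ neurons suffice. The cut bonds have zero expectation in the product state. The error per site is thus at most $C\varepsilon U$, and we rescale $\varepsilon$.
\end{proof}

\section{\label{sec:higher}Higher-dimensional lattices under magnetic flux}

We now take Eq.~\eqref{eq:H} on a $d$-dimensional torus of side $L\ge3$, with $z=2d$ and arbitrary $|t_{xy}|\le t$. For $d=2$ this includes the Hofstadter-Bose-Hubbard model at every flux.

\begin{theorem}\label{thm:higher}
There is a constant $R_0(d)$ with the following property. For $R\ge R_0(d)$ and every ground state $\psi_\nu$ with $\nu\in\{0,\pm1\}$, an RBM and an FNN satisfy Eq.~\eqref{eq:acc} with
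\begin{equation}\label{eq:sized}
N_\mathrm{h}\le\min\Big\{N_\mathrm{s}e^{C\kappa^d},\ (N_\mathrm{s}/\varepsilon)^Ce^{C\kappa^d/\sqrt R}\Big\}.
\end{equation}
Their parameters have moduli at most $N_\mathrm{s}e^{C\kappa^d}[N_\mathrm{s}+\ln(R/\varepsilon)]$.
\end{theorem}

The size is always quasipolynomial. For $d=2$, the second bound is a fixed polynomial in $N_\mathrm{s}/\varepsilon$ throughout the range $N_\mathrm{s}/\varepsilon\le e^{\sqrt R}$.

The chain construction in Eq.~\eqref{eq:chain} would now require macroscopic windows, so we treat modulus and phase separately. For the modulus we need a version of Lemma~\ref{lem:screen} in which part of the lattice is not observed. Write $p=|\psi|^2$, and let $\mathrm{TV}$ denote the total variation distance.

\begin{lemma}\label{lem:markov}
Let $R\ge R_0(d)$ and let $\psi$ be as in Lemma~\ref{lem:screen}. Let $\mathcal A,\mathcal B,\mathcal C$ be disjoint sets, not necessarily covering the lattice, with $\mathcal A$ and $\mathcal C$ at distance at least $r$. The conditional distributions on $\mathcal A$ obey
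\begin{equation}\label{eq:markov}
\sum_{b,c}p(b,c)\,\mathrm{TV}\big[p(\cdot|b,c),p(\cdot|b)\big]\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\eta\le1$, and expand $p(a,b,c)p(a',b,c')$ in tilings with four colors. Colors 1 and 2 tile one pattern, with weights $T$ and $T^*$, and colors 3 and 4 tile another in the same way. The values on the unobserved sites are summed over. When no cluster is crossing, we exchange $(1,2)$ with $(3,4)$ in all clusters meeting $\mathcal A$. This matches these terms with the corresponding terms of $p(a',b,c)p(a,b,c')$.

We resum the other terms as in Eq.~\eqref{eq:resum}. The two remaining factors are now marginals of $Y_{\mathcal K}=|\psi_{\mathcal K}|^2$ and $Y'_{\mathcal K}=|\psi'_{\mathcal K}|^2$, each of total mass at most one. Summing over $a$ and $a'$ gives
\begin{equation}
\tau\le\sum_{\mathcal K}|w(\mathcal K)|\,\frac{Y_{\mathcal K}(b,c)\,Y'_{\mathcal K}(b,c')}{p(b,c)\,p(b,c')},
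\end{equation}
where $\tau=\mathrm{TV}[p(\cdot|b,c),p(\cdot|b,c')]$. By convexity, the left side of Eq.~\eqref{eq:markov} is at most the average of $\tau$ with weights $p(b,c)p(b,c')/p(b)$. We use $\tau\le\sqrt\tau$, take square roots term by term, and apply the Cauchy-Schwarz inequality in $c$ and in $c'$. The average is then at most
\begin{equation}
\sum_{\mathcal K}|w(\mathcal K)|^{1/2}\sum_b\sqrt{Y_{\mathcal K}(b)Y'_{\mathcal K}(b)}\le\sum_{\mathcal K}|w(\mathcal K)|^{1/2}.
\end{equation}

Put $u_\gamma=|T(\gamma)|^{1/2}R^{\ell(\gamma)/4}$, which is at most $R^{-\ell(\gamma)/4}$. The number of tiles of size $\ell$ at a site grows at most exponentially in $\ell$, at a rate depending only on $d$. Equation~\eqref{eq:tree} therefore holds with four colors once $R\ge R_0(d)$. The argument for Eq.~\eqref{eq:families} then gives $\sum_{\mathcal K}|w(\mathcal K)|^{1/2}\le\eta/4$.
\end{proof}

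We approximate the modulus by sampling in patches, following the idea of Refs.~\cite{Brandao,Napp,Yang}. To recover the phase, we use the random inputs of this sampler to connect a typical configuration to a fixed one. The connecting path consists of local changes and passes only through typical configurations.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Take $\psi$ from Lemma~\ref{lem:exp} and $r=\lceil C\kappa\rceil$ with a large constant. If $L<2r$, we use $\Phi=\psi$ with a single window. Otherwise, divide each axis into an even number of intervals with lengths between $r$ and $2r$. Sort the resulting boxes into $2^d$ classes by the parities of their indices, and number them class by class. Boxes of the same class do not touch, even at corners, and boxes that do not touch are more than $r$ apart.

Let $q_j$ be the pattern on box $j$, and $q_{\partial j}$ the pattern on the earlier boxes touching it. Define
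\begin{equation}
\tilde p(q)=\prod_jp(q_j|q_{\partial j}),
\end{equation}
with a point mass wherever the conditioning event has probability zero. This distribution is normalized. Replacing the conditional probabilities in the chain rule for $p$ one at a time, and using Lemma~\ref{lem:markov}, gives $\mathrm{TV}[p,\tilde p]\le N_\mathrm{s}\eta$.

We sample $\tilde p$ by inverse transforms, with an independent uniform variable $\xi_j\in[0,1]$ for each box, and call the output $q=\mathcal S(\xi)$. Every dependence leads to a touching box of an earlier class. Hence $\xi_j$ affects only the set $\mathcal A_j$ of boxes within $2^d$ steps of box $j$. Given $q$, the $\xi_j$ are independent and uniform on intervals determined by $q_j$ and $q_{\partial j}$. Their relative positions $\zeta_j$ in these intervals are thus jointly independent of $q$, and $\xi_j$ is a function of $(\zeta_j,q_j,q_{\partial j})$.

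Let $\xi^*$ be an independent copy of $\xi$, and put
\begin{equation}
q^{(j)}=\mathcal S(\xi_1,\dots,\xi_j,\xi^*_{j+1},\xi^*_{j+2},\dots).
\end{equation}
These patterns lead from $q^{(0)}=\mathcal S(\xi^*)$ to $q$. Each has law $\tilde p$, and $q^{(j)}$ differs from $q^{(j-1)}$ only on $\mathcal A_j$. Apply Lemma~\ref{lem:screen} to $\mathcal A_j$, with the surrounding layer of boxes as buffer, and call the projector $P_j$. We say that a pattern $q'$ is \emph{good for $j$} if
\begin{equation}
|(P_j\psi)(q')-\psi(q')|<\eta^{1/4}|\psi(q')|.
\end{equation}
By Eq.~\eqref{eq:P}, the other patterns have $p$-probability at most $\sqrt\eta$. With probability at least $1-2N_\mathrm{s}(\sqrt\eta+N_\mathrm{s}\eta)$, both $q^{(j)}$ and $q^{(j-1)}$ are therefore good for $j$, for every $j$. By averaging, we can fix $\zeta$ and $\xi^*$ so that this bound holds with respect to $q\sim\tilde p$ alone.

The amplitude of $P_j\psi$ has the form $\varphi_b(a)\chi_b(c)$. The patterns $q^{(j)}$ and $q^{(j-1)}$ share $b$ and $c$. If $a$ and $a'$ are their restrictions to $\mathcal A_j$, define
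\begin{equation}
\theta_j=\arg\varphi_b(a)-\arg\varphi_b(a'),
\end{equation}
with $\arg0=0$. For fixed $\zeta$ and $\xi^*$, this is a function of $q$ on a bounded number of boxes around box $j$. When both patterns are good, $\chi_b(c)$ cancels, and $\theta_j$ is the phase of $\psi(q^{(j)})/\psi(q^{(j-1)})$ up to $O(\eta^{1/4})$. On the good event we thus have, modulo $2\pi$,
\begin{equation}
\arg\psi(q)=\theta_0+\sum_j\theta_j(q)+O(N_\mathrm{s}\eta^{1/4}),
\end{equation}
where $\theta_0=\arg\psi(q^{(0)})$ is a constant.

Now set
\begin{equation}
\Phi(q)=e^{i\theta_0}\prod_j\sqrt{p(q_j|q_{\partial j})}\;e^{i\theta_j(q)}.
\end{equation}
Since $|\Phi|^2=\tilde p$, the phases on the exceptional patterns contribute to the norm error at most twice the square root of their probability. The moduli obey $\|\sqrt{\tilde p}-\sqrt p\|^2\le2\,\mathrm{TV}[p,\tilde p]$. Altogether, $\|\Phi-\psi\|\le CN_\mathrm{s}\eta^{1/4}$. Restricting each factor to its list from Lemma~\ref{lem:list} adds at most $N_\mathrm{s}\sqrt\eta$.

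There are at most $N_\mathrm{s}$ factors, each of modulus at most one, with windows of $v\le Cr^d$ sites. Lemma~\ref{lem:net} and the argument after Eq.~\eqref{eq:err} give Eq.~\eqref{eq:acc} and the parameter bound. The two estimates in Eq.~\eqref{eq:list} give Eq.~\eqref{eq:sized}. For the second we use $R^{r/4}\le(N_\mathrm{s}/\varepsilon)^C$ when $R\le N_\mathrm{s}/\varepsilon$. For larger $R$ we have $\kappa\le2$, and the first bound implies the second.
\end{proof}

\section{\label{sec:end}Summary and Conclusions}

We have proved that the RBM and the FNN, each with one hidden layer, approximate the strongly coupled Bose-Hubbard Mott insulator and its lowest particle and hole states under any magnetic flux. On ladders, the number of neurons is polynomial in size and inverse error, and it approaches linear growth as $U/t$ increases. In this regime, the numerical agreement reported in Ref.~\cite{Ceven} is strengthened to a guarantee that both networks can give the Mott boundaries at every length and accuracy. In higher dimensions we obtained a quasipolynomial bound. Compared with Ref.~\cite{Yang}, the conditional independence is derived from the Hamiltonian, the phase is included, and one hidden layer suffices.

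The results have definite limits. The range $J,K\le U/360$ is much smaller than the one explored numerically in Ref.~\cite{Ceven}, and the constants are too large to guide the choice of network for a short ladder. The polynomial-time construction applies to commensurate ladders. For the charged sectors and for higher dimensions we proved existence only, and we make no claim that stochastic training finds these networks. The tip of the lobe, the superfluid phases, and the dilute regime of Ref.~\cite{Ledinauskas} are not covered. It remains open whether a bound like Eq.~\eqref{eq:P} holds throughout the Mott lobe, and whether one hidden layer of polynomial size suffices in two dimensions at all system sizes.

\end{document}
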